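# Quantum double Schubert polynomials and the quantum Cauchy identity for all classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirillov and Maeno obtained the quantum Schubert polynomials of $GL_n/B$ as divided differences of one explicit product, which satisfies a quantum Cauchy identity. We extend this theorem, torus-equivariantly, to the complete flag manifolds of $SO_{2n+1}$, $Sp_{2n}$ and $SO_{2n}$. It follows from a determinantal formula for the quantization of an arbitrary polynomial in each classical type.

## 1. Previous results and what is new

Let $M$ be the $n\times n$ tridiagonal matrix with $M_{ii}=x_i$, $M_{i,i+1}=1$ and $M_{i+1,i}=-q_i$. Let $\Delta_k(t)=\sum_jE_j^kt^{k-j}$ be the leading $k\times k$ minor of $t+M$, and put
$$\Pi(y)=\prod_{i=1}^{n-1}\Delta_i(-y_{i+1}).$$
After reversing and negating the $y_i$, this is the top polynomial of Kirillov and Maeno. Their main results [KM, Theorems A–C] say that it satisfies a quantum Cauchy identity, and that its divided differences at $y=0$ are the quantum Schubert polynomials, found independently in [FGP].

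To my knowledge, the best results since then are as follows.

* **Type A.** Lam–Shimozono [LS] and Anderson–Chen [AC] proved that these double polynomials represent equivariant quantum Schubert classes, and treated partial flags. Maeno–Naito–Sagaki [MNS] proved the analogue in quantum K-theory.
* **Complete flags in other types.** Kim [Ki] found the ring presentation, and Kouno–Naito [KN] a K-theoretic presentation in type C. The Chevalley formula is due to Peterson, Fulton–Woodward [FW] and Mihalcea [Mi]. Representatives of Schubert classes are given by algorithms. In particular, Mare [Ma] expresses the quantization map as the inverse of a unipotent operator, computed by iteration.
* **Closed quantum formulas in types B, C, D** are known for isotropic Grassmannians [BKT], and equivariantly for the maximal ones [IMN]. They do not pull back to $G/B$, because quantum cohomology is not functorial. For $G/B$, closed formulas are known at $q=0$ [BH, F].

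This paper gives closed formulas for $G/B$ in types B, C and D, in every rank. Theorem 2 extends [KM, Theorems A–C] and the complete flag theorem of [LS, AC] to all classical groups. Theorem 1 computes the whole quantization map. In type A it gives the determinantal formula for quantum monomials asked for in the introduction of [KM]. Exceptional groups, partial flags and K-theory are not treated here.

The definition of quantization by commuting operators comes from [FGP], Peterson and [Ma]. The shape "type A product times a determinant" appears at $q=0$ in Fulton's work [F]. The only fact about Gromov–Witten invariants that we use is the Chevalley formula.

## 2. Statements

### 2.1. Background

Fix $n\ge2$ and put $S=\mathbb Q[z_1,\dots,z_n]$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard orthonormal basis of $\mathbb Q^n$. For $i<n$ the simple roots are $\alpha_i=z_i-z_{i+1}$, with coroots $\varepsilon_i-\varepsilon_{i+1}$. The table gives the last simple root. It also defines a scalar $\kappa$ and matrices $N,H$, where the $\mathsf e_{ij}$ are matrix units.

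| Type | $G$ | $\alpha_n$ | $\alpha_n^\vee$ | $\kappa$ | $N$ | $H$ |
|---|---|---|---|---|---|---|
| A | $GL_n$ | none | none | $0$ | $0$ | $M^2$ |
| B | $SO_{2n+1}$ | $z_n$ | $2\varepsilon_n$ | $\sqrt{q_n}$ | $2\kappa\,\mathsf e_{nn}$ | $(M-N)(M+N)$ |
| C | $Sp_{2n}$ | $2z_n$ | $\varepsilon_n$ | $0$ | $0$ | $M^2-q_n\mathsf e_{nn}$ |
| D | $SO_{2n}$ | $z_{n-1}+z_n$ | $\varepsilon_{n-1}+\varepsilon_n$ | $\sqrt{q_n/q_{n-1}}$ | $\kappa(\mathsf e_{n-1,n}+q_{n-1}\mathsf e_{n,n-1})$ | $(M-N)(M+N)$ |

Let $W$ be the Weyl group and $w_0$ its longest element. Put $\partial_i=(1-s_i)/\alpha_i$, and define $\partial_w$ by a reduced word. Write $q^d=\prod q_i^{d_i}$ for $d=\sum d_i\alpha_i^\vee$. Operators act on $z$ unless they carry a superscript $y$. Linear maps on $S$ are extended linearly in all other variables.

We use the standard description [AF]
$$H_T^*(G/B;\mathbb Q)=\mathbb Q[z,y]/I,\qquad I=\big(h(z)-h(y):h\in S^W\big).$$
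Here a weight $\lambda(z)$ is $c_1^T(G\times_B\mathbb C_{-\lambda})$, and $\lambda(y)$ is its restriction to $eB$. A class is determined by its values at the points $z\in Wy$.

Put $\sigma^w=[\overline{Bw_0wB/B}]$. Then $\partial_i\sigma^w=\sigma^{ws_i}$ if $ws_i<w$, and $\partial_i\sigma^w=0$ otherwise. The point class $\sigma^{w_0}$ has value $\prod_{\alpha>0}\alpha(y)$ at $z=y$ and vanishes on the rest of $Wy$.

The equivariant quantum Chevalley formula [Mi, Theorem 6.4], in the operator form of [Ma, §3], says that quantum multiplication by $z_k$ is
$$X_k=z_k+\sum_{\substack{\alpha>0\\ \ell(s_\alpha)=2\operatorname{ht}(\alpha^\vee)-1}}(\varepsilon_k,\alpha^\vee)\,q^{\alpha^\vee}\partial_{s_\alpha}.\tag{1}$$
These operators commute on $S[q]$, because $S$ embeds in $H_T^*(G/B)$.

The map $F\mapsto F(X_1,\dots,X_n;q)1$ from $\mathbb Q[x,q]$ to $S[q]$ is unitriangular with respect to degree. Its inverse is the **quantization map** $\mathcal Q$. It is the unique $\mathbb Q[q]$-linear map satisfying
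$$\mathcal Q(1)=1,\qquad \mathcal QX_k=x_k\mathcal Q\quad(1\le k\le n).\tag{2}$$

The $X_k$ are $S^W$-linear, so $\mathcal Q(hf)=\mathcal Q(h)\mathcal Q(f)$ for $h\in S^W$. Therefore
$$QH_T^*(G/B)=\mathbb Q[x,y,q]/\tilde I,\qquad \tilde I=\big(\mathcal Q(h)-h(y):h\in S^W\big).$$
If $f(z,y)$ represents a class in equivariant cohomology, then $\mathcal Q(f)$ represents it in this quantum ring.

### 2.2. The quantization map

Let $\mathbb F=\mathbb Q(x,q)(\kappa)$. Define a linear map $\rho$ from $\mathbb F[t]$ to $n\times n$ matrices by
$$\rho(t^{2k})=H^k,\qquad \rho(t^{2k+1})=(M+N)H^k.$$
Define a linear functional $\Phi:\mathbb F[z]\to\mathbb F$ by
$$\Phi\big(f_1(z_1)\cdots f_n(z_n)\big)=\det\big(\rho(f_i)_{ij}\big)_{1\le i,j\le n}.$$

The orthogonal groups need a correction. Let $\tau_i$ change the sign of $z_i$, and write $\tau=\tau_n$. In type B put $m=n$ and $D_n=\partial_n$. In type D put $m=n-1$ and $D_n=\tau$. In both types set
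$$D_i=\partial_i\cdots\partial_{n-1}D_n\partial_{n-1}\cdots\partial_i,\qquad Q_i=q_i\cdots q_{n-1}\kappa,\qquad \Gamma=\sum_{i=1}^mQ_iD_i.$$
By Lemma 3 below, the $D_i$ commute and $D_i^2=0$ for $i\le m$. In types A and C put $\Gamma=0$.

**Theorem 1.** *We have $\mathcal Q=\Phi\, e^{-\Gamma}$. That is,*
$$\mathcal Q=\Phi\quad\text{in types A, C},\qquad \mathcal Q=\Phi\circ\prod_{i=1}^m(1-Q_iD_i)\quad\text{in types B, D}.$$

For example, in type A the quantization of $z_1^{a_1}\cdots z_n^{a_n}$ is $\det\big((M^{a_i})_{ij}\big)$.

Since $\Gamma$ kills $S^W$, the theorem and (11) below also recover Kim's relations. In types B, C and D, the ideal $\tilde I$ is generated by the coefficients of $\det(t-H)-\prod_i(t-y_i^2)$, together with $\det(M+N)-y_1\cdots y_n$ in type D.

### 2.3. Quantum double Schubert polynomials

Put $u_i(t)=(t+y_i)\prod_{j>i}(t^2-y_j^2)$ and
$$P=\begin{cases}\prod_{i<j}(z_i-y_j)&\text{(A)},\\[2pt] 2^{-n}\prod_iu_i(z_i)&\text{(B)},\\[2pt] \prod_iu_i(z_i)&\text{(C)},\\[2pt] 2^{1-n}\prod_{i<n}\Big(\dfrac{u_i(z_i)-u_i(0)}{z_i}+\prod_{j>i}(-y_jz_j)\Big)&\text{(D)}.\end{cases}$$
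Let $[\,\cdot\,]_{\rm ev}$ denote the part even in $\kappa$. Define $\Omega$ on $\mathbb Q[x,y,z,q]$ by
$$\Omega\big(f_1(z_1)\cdots f_n(z_n)\big)=\big[\det\big(\rho(f_i)_{1,\,n+1-j}\big)\big]_{\rm ev},$$
and put $R=\Omega(P)$.

In types A and C put $K=1$. In types B and D write $Q_J=\prod_{j\in J}Q_j$ and $D_J=\prod_{j\in J}D_j$, and put
$$K=\sum_{J\subseteq\{1,\dots,n\},\ |J|\text{ even}}Q_JD_J.$$
For even $|J|$, the factor $Q_J$ is a monomial in $q$, and $D_J=\partial_{\tau_J}$ for the involution $\tau_J=\prod_{j\in J}\tau_j\in W$ (Lemma 3). Thus $K-1$ is nilpotent, and $\Theta=K^{-1}$ is a $\mathbb Z[q]$-combination of the $\partial_w$.

This inverse is explicit. We have $K=\cosh\Gamma+v\sinh\Gamma$, with $v=0$ in type B and $v=\kappa\tau$ in type D. Hence
$$\Theta=\sum_{J\subseteq\{1,\dots,m\}}b_{|J|}(v)\,Q_JD_J,\qquad\text{where}\quad\sum_kb_k(v)\frac{s^k}{k!}=\frac1{\cosh s+v\sinh s}.$$

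Define the **quantum double Schubert polynomials** by
$$\tilde{\mathfrak S}_{w_0}(x,y)=\Theta^y\big(\Pi(y)\,R\big),\qquad \tilde{\mathfrak S}_w(x,y)=\partial^y_{w_0w}\tilde{\mathfrak S}_{w_0}(x,y).$$

**Theorem 2.**

**(a) Giambelli formula.** *For every $w\in W$, $\tilde{\mathfrak S}_w(x,y)$ lies in $\mathbb Q[x,y,q]$ and represents $\sigma^w$ in $QH_T^*(G/B)$. Hence $\tilde{\mathfrak S}_w(x,0)$ represents the Schubert class in $QH^*(G/B)$.*

**(b) Cauchy identity.** *Let $\mathfrak S_w\in S$ be any homogeneous representatives of the ordinary Schubert classes. Let $\mathfrak S_w^\vee$ be the dual $S^W$-basis of $S$ for the pairing $\partial_{w_0}(fg)$. Then*
$$\sum_{w\in W}\mathcal Q(\mathfrak S_w)\,\mathfrak S_w^\vee(y)\equiv\tilde{\mathfrak S}_{w_0}(x,y)\pmod{\tilde I}.$$

**(c) The factor $R$.** *In type A, $R=1$. In types B and C,*
$$R=\gamma\Big[\det\Big(\sum_{k\ge0}c_k^{(j)}\,h_{n+1+j-2i-k}(\mathbf y_i)\Big)_{1\le i,j\le n}\Big]_{\rm ev}.$$
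*Here $h_r$ is the complete symmetric polynomial, $\mathbf y_i$ is the list of $2i-1$ elements $y_{n+1-i},\pm y_{n+2-i},\dots,\pm y_n$, and*
$$\begin{aligned}\text{(B)}\quad&\gamma=2^{-n},&&c_k^{(j)}=E_k^n+(-1)^{j-1}\,2\kappa E_{k-1}^{n-1},\\ \text{(C)}\quad&\gamma=1,&&c_k^{(j)}=E_k^n+\tfrac{1+(-1)^j}2\,q_nE_{k-2}^{n-1}.\end{aligned}$$

In type D, expanding $P$ writes $R$ as a sum of $2^{n-1}$ even parts of determinants.

The quotient by $\tilde I$ is free over $\mathbb Q[x,q]$ with basis $\mathfrak S_w^\vee(y)$, so (b) determines the polynomials $\mathcal Q(\mathfrak S_w)$ exactly. For the usual type A Schubert polynomials, both sides of (b) have degree less than $i$ in each $y_i$. They are therefore equal, which is [KM, Theorem B].

**Example.** For $n=2$, put $L=\big((x_1+y_2)(x_2+y_2)+q_1\big)(x_1+x_2+y_1-y_2)$. The top polynomials are
$$\begin{aligned}Sp_4:&\quad(x_1-y_2)\big(L-q_2(x_1+y_2)\big),\\ SO_5:&\quad\tfrac14(x_1-y_2)\big(L-4q_2(x_1+y_2)\big)-q_1q_2,\\ SO_4:&\quad\tfrac12(x_1-y_2)(x_1+x_2+y_1+y_2)-q_2.\end{aligned}$$

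To prove Theorem 1, we check that $\Phi e^{-\Gamma}$ satisfies (2) for $k=n$ in §§3–4. In §5 we show that this one equation implies the others.

## 3. The operator $X_n$

Put $\operatorname{Inv}(w)=\{\alpha>0:w\alpha<0\}$. The usual product rule reads
$$\partial_v\partial_w=\begin{cases}\partial_{vw}&\text{if }\operatorname{Inv}(v)\cap\operatorname{Inv}(w^{-1})=\emptyset,\\0&\text{otherwise.}\end{cases}\tag{3}$$
In type D, $\tau$ permutes the simple roots. Setting $\partial_{w\tau}=\partial_w\tau$ therefore extends (3) to all signed permutations.

The transposition $(a,b)$, with $a<b$, has inversions $z_a-z_b$ and $z_a-z_c,\ z_c-z_b$ for $a<c<b$. Put
$$Z_j=\sum_{i=1}^jq_i\cdots q_j\,\partial_{(i,j+1)}\quad(0\le j<n),\qquad Z=Z_{n-1}.$$

**Lemma 3.**

1. *For $1\le j<n$, we have $Z_j(1-Z_{j-1}\partial_j)=q_j\partial_j$.*
2. *In types B and D, the $D_i$ commute, $D_J=\partial_{\tau_J}$, and $D_i^2=0$ for $i\le m$.*
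3. *In types B and D, for $i<n$ we have $[D_i,Z]=0$ and $[D_i,z_n]=[D_n,\partial_{(i,n)}]$.*

*Proof.* (1) Since $Z_j=q_j(\partial_j+\partial_jZ_{j-1}\partial_j)$, it suffices to show that $\partial_jZ_{j-1}\partial_jZ_{j-1}\partial_j=0$. Each term is a multiple of
$$\partial_{(a,j+1)}\partial_{(b,j)}\partial_j=\partial_j\partial_{(a,j)}\partial_{(b,j+1)},\qquad a,b<j.$$
If $b\le a$, the two transpositions on the left share the inversion $z_a-z_j$. If $a\le b$, those on the right share $z_b-z_j$. The term vanishes by (3).

(2) The inversions of $\tau_i$ are $z_i\pm z_j$ for $j>i$, together with $z_i$ in type B. Counting them shows that the word defining $D_i$ is reduced, so $D_i=\partial_{\tau_i}$. These inversion sets are pairwise disjoint, and nonempty for $i\le m$. Apply (3).

(3) If $i<j<n$, then $\tau_i$ and $(j,n)$ commute and have disjoint inversion sets. If $j\le i$, they share the inversion $z_i-z_n$, so both products of the corresponding operators vanish. Hence $[D_i,Z]=0$.

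Write $\partial=\partial_{n-1}$. As operators, $\partial z_n=z_{n-1}\partial-1$ and $\partial z_{n-1}=z_n\partial+1$. Since $D_n$ commutes with $z_{n-1}$,
$$\partial D_n\partial\,z_n=z_n\,\partial D_n\partial+D_n\partial-\partial D_n.$$
This is the second identity for $i=n-1$. For general $i$, multiply it on the left by $\partial_i\cdots\partial_{n-2}$ and on the right by $\partial_{n-2}\cdots\partial_i$. Both factors commute with $z_n$ and $D_n$. ∎

Define
$$Y=\begin{cases}z_n-Z&\text{(A)},\\ z_n-Z-2\kappa\tau&\text{(B)},\\ z_n-Z+q_n\partial_n&\text{(C)},\\ z_n-(1+\kappa\tau)Z(1-\kappa\tau)&\text{(D)}.\end{cases}$$

**Lemma 4.** $X_n=e^\Gamma Ye^{-\Gamma}$.

*Proof.* In (1) with $k=n$, the roots $z_i-z_n$ contribute $-Z$. The reflection in $z_i+z_n$ is $\tau(i,n)\tau$. It has length $2(n-i)+1$ in types B and C, and $2(n-i)-1$ in type D. Its coroot has height $n-i+1$, $n-i+2$ and $n-i$ in types B, C and D respectively. So this root contributes in types B and D only. The only other contribution comes from $\alpha_n$ in types B and C.

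Thus $X_n=Y$ in types A and C, while
$$X_n=z_n-Z+\kappa^2V\quad\text{(B)},\qquad X_n=z_n-Z+\kappa^2\tau Z\tau\quad\text{(D)},$$
where $V=2\partial_n+\partial_nZ\partial_n$.

Put $\Gamma'=\sum_{i<n}Q_iD_i$. By Lemma 3, $\Gamma'$ commutes with $Z$ and $D_n$, and $[\Gamma',z_n]=\kappa[D_n,Z]$.

In type D we have $\Gamma=\Gamma'$ and $Y=X_n-\kappa[\tau,Z]$. Conjugation by $e^\Gamma$ fixes $Z$ and $\tau$, and adds $\kappa[\tau,Z]$ to $z_n$. This proves the lemma in type D.

In type B we have $\Gamma=\Gamma'+\kappa\partial_n$ and $[\partial_n,z_n]=2\tau$. Hence
$$[\Gamma,z_n]=\kappa[\partial_n,Z]+2\kappa\tau,\qquad[\Gamma,z_n-Z]=2\kappa\tau.$$
From $\tau=1-z_n\partial_n$ and $\tau\partial_n=\partial_n$ we get $[\Gamma,\tau]=-[\Gamma,z_n]\partial_n=-\kappa V$. Also $[\Gamma,V]=0$, because $\partial_nV=V\partial_n=0$. Therefore
$$e^\Gamma Ye^{-\Gamma}=(z_n-Z+2\kappa\tau-\kappa^2V)-2\kappa(\tau-\kappa V)=X_n.\qquad∎$$

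## 4. The determinant is an eigenfunctional

Write $\check f(t)=f(-t)$. Checking even and odd powers of $t$ separately gives
$$\rho(tf)=M\rho(f)+\begin{cases}N\rho(\check f)&\text{(A, B, D)},\\ -q_n\mathsf e_{nn}\,\rho\big((f-\check f)/2t\big)&\text{(C)}.\end{cases}\tag{4}$$
Let $\rho_a(f)$ be row $a$ of $\rho(f)$. Row $a$ of $M\rho(f)$ is
$$x_a\rho_a(f)+\rho_{a+1}(f)-q_{a-1}\rho_{a-1}(f),$$
with $\rho_0=\rho_{n+1}=0$ and $q_0=0$.

For $\mathbf a\in\{1,\dots,n\}^n$, let $\Phi_{\mathbf a}(\prod_if_i(z_i))$ be the determinant with rows $\rho_{a_1}(f_1),\dots,\rho_{a_n}(f_n)$. Then $\Phi=\Phi_{(1,\dots,n)}$, and
$$\Phi_{s_j\mathbf a}(f)=-\Phi_{\mathbf a}(s_jf)\qquad(j<n).\tag{5}$$

**Lemma 5.** $\Phi Y=x_n\Phi$.

*Proof.* For $1\le j<n$ put $\phi_j=\Phi_{(1,\dots,j,j,\dots,n-1)}$, where $j$ occupies positions $j$ and $j+1$. Put $\phi_0=0$. Finally put $\phi_n=\Phi$ in types A, B and C, and $\phi_n=\Phi\circ(1+\kappa\tau)$ in type D.

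We first prove a form of the Christoffel–Darboux identity:
$$\phi_j=-(\phi_{j+1}+q_{j-1}\phi_{j-1})\,\partial_j\qquad(1\le j<n).\tag{6}$$
By (5), $\phi_j$ kills $s_j$-invariant polynomials. Given $f$, both $g=\partial_jf$ and $f-z_jg$ are $s_j$-invariant. Hence $\phi_j(f)=\phi_j(z_jg)$. Expand the latter by (4) in position $j$:

* The diagonal entry of $M$ contributes $x_j\phi_j(g)=0$.
* The subdiagonal entry contributes $-q_{j-1}\phi_{j-1}(g)$.
* The superdiagonal entry puts $j+1,j$ in positions $j,j+1$. By (5), it contributes $-\phi_{j+1}(g)$ if $j<n-1$, and $-\Phi(g)$ if $j=n-1$.
* The last term of (4) contributes only in type D with $j=n-1$. There it gives $-\kappa\Phi(s_{n-1}\tau_{n-1}g)=-\kappa\Phi(\tau g)$.

Adding these proves (6).

Next we show by induction that
$$q_j\phi_j=-\phi_{j+1}Z_j\qquad(0\le j<n).\tag{7}$$
The case $j=0$ is trivial. Substituting the case $j-1$ into (6) and using Lemma 3(1) gives
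$$q_j\phi_j(1-Z_{j-1}\partial_j)=-q_j\phi_{j+1}\partial_j=-\phi_{j+1}Z_j(1-Z_{j-1}\partial_j).$$
The operator $1-Z_{j-1}\partial_j$ is invertible, since $Z_{j-1}\partial_j$ lowers degree. Cancelling it proves (7).

Finally, (4) in position $n$ gives
$$\Phi z_n=x_n\Phi-q_{n-1}\phi_{n-1}+\begin{cases}0&\text{(A)},\\2\kappa\,\Phi\tau&\text{(B)},\\-q_n\Phi\partial_n&\text{(C)},\\ \kappa q_{n-1}\phi_{n-1}\tau&\text{(D)}.\end{cases}$$
Substituting $q_{n-1}\phi_{n-1}=-\phi_nZ$ yields $\Phi Y=x_n\Phi$. ∎

## 5. Proof of Theorem 1

Let $\widehat W$ be the symmetric group in type A, and the group of all signed permutations in the other types. Put $\Lambda=S^{\widehat W}$. Then $S[q]$ is free of rank $|\widehat W|$ over $\Lambda[q]$, and the $X_k$ are $\Lambda[q]$-linear.

**Lemma 6.** *The characteristic polynomial of $X_n$ over $\Lambda[q]$ has nonzero discriminant.*

*Proof.* Extend scalars along $\Lambda[q]\to\mathbb Q(y)[[q]]$, $h\mapsto h(y)$. The module becomes the space of functions on the orbit $\widehat Wy$. Modulo $q$, the operator $X_k$ is multiplication by the $k$th coordinate.

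Some linear combination of the $X_k$ thus has distinct eigenvalues modulo $q$. By Hensel's lemma it is diagonalizable over $\mathbb Q(y)[[q]]$. Its eigenbasis diagonalizes every $X_k$, since they commute with it. For each $a\in\widehat Wy$ we obtain a joint eigenvalue $\mu=(\mu_1,\dots,\mu_n)$ with constant term $a$. We must show that $\mu_n$ determines $a$.

Let $\theta_k$ be the $\mathbb Q(y)$-linear derivation with $\theta_kq^d=(\varepsilon_k,d)q^d$. By (1), $\theta_k(X_l)=\theta_l(X_k)$ entrywise. If $U^{-1}X_lU$ is diagonal, its $\theta_k$-derivative is the diagonal part of $U^{-1}\theta_k(X_l)U$. Hence $\theta_k\mu_l=\theta_l\mu_k$. This says that the coefficient vector of $q^d$ in $\mu$ is proportional to $d$:
$$\mu=a+\sum_{d\ne0}c_d\,q^d\,d,\qquad c_d\in\mathbb Q(y).\tag{8}$$

We also have the quadratic Toda relation
$$\sum_kX_k^2=\sum_kz_k^2+\sum_i(\alpha_i^\vee,\alpha_i^\vee)q_i.$$
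Indeed, both sides agree on $1$ by (1), both commute with all $X_k$, and $1$ generates $S[q]$ under $\mathbb Q[q][X_1,\dots,X_n]$. Substituting (8) gives
$$2(a,d)c_d+\sum_{\substack{d'+d''=d\\ d',d''\ne0}}(d',d'')c_{d'}c_{d''}=\begin{cases}(d,d)&\text{if $d$ is a simple coroot},\\0&\text{otherwise.}\end{cases}\tag{9}$$
Here $(a,d)\neq0$, because $a_1,\dots,a_n$ are algebraically independent.

Take $d=\sum_{i\in J}\alpha_i^\vee$ with $J\subseteq\{1,\dots,n-1\}$. If $J$ is not an interval, then $c_d=0$. Indeed, by induction on $|J|$, only splittings into two intervals could contribute to (9). These intervals are nonadjacent, so $(d',d'')=0$.

Writing $c_{ij}=c_{\varepsilon_i-\varepsilon_j}$, equation (9) for intervals becomes
$$c_{i,i+1}=\frac1{a_i-a_{i+1}},\qquad c_{ij}=\frac1{a_i-a_j}\sum_{i<l<j}c_{il}c_{lj}\quad(j>i+1).\tag{10}$$
So $c_{in}$ is a fixed rational function of $a_i,\dots,a_n$, with poles only where two of these variables coincide. By induction in (10), it is positive for real $a_i>\dots>a_n$ and tends to $0$ as $a_i\to\infty$. It therefore has a pole along $a_i=a_l$ for some $l>i$. The coefficient of $q_i\cdots q_{n-1}$ in $\mu_n$ is $-c_{in}$.

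Suppose that distinct $a,b\in\widehat Wy$ give the same $\mu_n$. Let $i$ be the largest index with $a_i\ne b_i$. Comparing constant terms shows $i<n$, and then $c_{in}(a)=c_{in}(b)$ in $\mathbb Q(y)$. The left side has a pole along some hyperplane $a_i=a_l$ with $l>i$. The poles of the right side lie on hyperplanes $b_i=a_j$ or $a_j=a_k$ with $j,k>i$. None of these is $a_i=a_l$, because $b_i$ is either $-a_i$ or $\pm a_r$ with $r<i$. This is a contradiction. ∎

*Proof of Theorem 1.* Let $C$ be a square matrix. If one multiplies each row of a determinant in turn on the right by $C$ and adds the results, the determinant is multiplied by $\operatorname{tr}C$. Since $\rho(t^{2k}f)=\rho(f)H^k$, we get
$$\Phi\Big(\big(\textstyle\sum_iz_i^{2k}\big)f\Big)=\operatorname{tr}(H^k)\,\Phi(f).\tag{11}$$
In type A the same holds with $\sum_i z_i^k$ and $M^k$.

These power sums generate $\Lambda$. Hence $\Phi(hf)=\chi(h)\Phi(f)$ for $h\in\Lambda[q]$, where $\chi:\Lambda[q]\to\mathbb F$ is a ring homomorphism. It is injective, because $\chi(h)$ equals $h(x)$ plus terms of lower degree in $x$.

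The operator $\Gamma$ is $\Lambda$-linear. So $\Psi=\Phi e^{-\Gamma}$ defines a linear functional on the finite-dimensional $\mathbb F$-space $S[q]\otimes_{\Lambda[q],\chi}\mathbb F$. Lemmas 4 and 5 give $\Psi X_n=x_n\Psi$.

Directly from the definitions, $\Psi(1)=1$ and $\Psi(z_k)=x_k$. The only case with a correction is $k=n$ in type B, where $\Phi(z_n)=x_n+2\kappa$ and $\Gamma(z_n)=2\kappa$.

By Lemma 6 and the injectivity of $\chi$, the operator $X_n$ has distinct eigenvalues on this space. Since $X_k$ commutes with $X_n$, the functional $\Psi X_k$ is a multiple of $\Psi$. Evaluating at $1$ shows that the multiple is $\Psi(z_k)=x_k$. Thus $\Psi$ satisfies (2), and $\Psi=\mathcal Q$. ∎

## 6. Proof of Theorem 2

**Step 1: $P$ represents the point class.** Evaluate at a point $z\in Wy$ with $z_j=y_j$ for all $j<i$. In types B and C the factor $u_i(z_i)$ vanishes unless $z_i=y_i$. In type A the same holds for $\prod_{j>i}(z_i-y_j)$.

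In type D we have $z_i\cdots z_n=y_i\cdots y_n$ at such a point, so $\prod_{j>i}(-y_jz_j)=u_i(0)/z_i$. The $i$th factor of $P$ is then $u_i(z_i)/z_i$, which again vanishes unless $z_i=y_i$.

Hence $P$ vanishes on $Wy$ except at $z=y$, where its value is $\prod_{\alpha>0}\alpha(y)$. So $P$ represents $\sigma^{w_0}$. Modulo $I$ we then have
$$f(z)P\equiv f(y)P,\qquad\partial_wP\equiv\partial^y_{w^{-1}}P.\tag{12}$$
The first congruence follows from the support of $P$. For the second, both $\partial_iP$ and $\partial_i^yP$ equal $\prod_{\alpha>0,\,\alpha\ne\alpha_i}\alpha(y)$ at $z=y$ and $z=s_iy$, and vanish on the rest of $Wy$. Now iterate, using that operators in $y$ commute with operators in $z$.

In particular, $\partial^y_{w_0w}P$ represents $\partial_{w^{-1}w_0}\sigma^{w_0}=\sigma^w$.

**Step 2: factorization.** Put $p_a(t)=(-1)^{a-1}\Delta_{a-1}(-t)$. This is monic of degree $a-1$, and
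$$p_{a+1}=(t-x_a)p_a+q_{a-1}p_{a-1}.$$
Induction using (4) gives
$$\rho_1(p_af)=\rho_a(f)\qquad(1\le a\le n),\tag{13}$$
except that $\rho_1(p_nf)=\rho_n(f+\kappa\check f)$ in type D. In every type, therefore,
$$\Phi_{(1,\dots,1)}\big(p_1(z_1)\cdots p_n(z_n)f\big)=\phi_n(f).$$

By Theorem 1, $\phi_n=\mathcal Q$ in types A and C, and $\phi_n=\mathcal Q\circ\prod_{i=1}^n(1+Q_iD_i)$ in types B and D. Moreover,
$$\Omega=(-1)^{\binom n2}[\Phi_{(1,\dots,1)}]_{\rm ev},\qquad\Pi(z)=(-1)^{\binom n2}\prod_ap_a(z_a).$$
Taking even parts gives
$$\Omega(\Pi(z)f)=\mathcal Q(Kf)\qquad(f\in\mathbb Q[x,y,z,q]).\tag{14}$$

Let $\partial_{\rm sym}f=\sum_{w\in S_n}\operatorname{sgn}(w)\,wf\big/\prod_{i<j}(z_i-z_j)$. By (5), $\Omega(f)$ depends only on $\partial_{\rm sym}f$. The Vandermonde determinant gives $\partial_{\rm sym}\Pi(z)=1$. Also $K$ fixes symmetric polynomials, since a nonempty $J$ of even size contains some $i<n$, and $D_i$ ends in $\partial_i$. So (14) yields
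$$\Omega(f)=\Omega\big(\Pi(z)\,\partial_{\rm sym}f\big)=\mathcal Q(\partial_{\rm sym}f).\tag{15}$$
Consequently $\Omega$ takes values in $\mathbb Q[x,y,q]$. Like $\mathcal Q$, it maps the ideal generated by $I$ into $\tilde I$.

**Proof of (a).** By (15), $R$ is a polynomial, and hence so is each $\tilde{\mathfrak S}_w$. Every $\tau_J$ is an involution, so (12) gives $K^yP\equiv KP$ modulo $I$. Using (14) and (12), we obtain modulo $\tilde I$
$$K^y\mathcal Q(P)\equiv\mathcal Q(KP)=\Omega(\Pi(z)P)\equiv\Pi(y)\,\Omega(P)=\Pi(y)R.$$
The operators $\partial_i^y$ commute with $\mathcal Q$. They also preserve $\tilde I$, since its generators are $W$-invariant in $y$. Applying $\partial_{w_0w}^y\Theta^y$ gives
$$\mathcal Q(\partial^y_{w_0w}P)\equiv\tilde{\mathfrak S}_w\pmod{\tilde I}.$$
By Step 1, the left side represents $\sigma^w$.

**Proof of (b).** The ring $\mathbb Q[z,y]/I$ is free over $S$ with basis $\mathfrak S_w^\vee(y)$. By (12), the coefficient of $\mathfrak S_w^\vee(y)$ in $P$ is
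$$\partial_{w_0}^y\big(\mathfrak S_w(y)P\big)\equiv\mathfrak S_w(z)\,\partial_{w_0}^yP\equiv\mathfrak S_w(z).$$
So $P\equiv\sum_w\mathfrak S_w(z)\mathfrak S_w^\vee(y)$ modulo $I$. Apply $\mathcal Q$ and use (a).

**Proof of (c).** In type A we have $\partial_{\rm sym}P=1$, so $R=1$ by (15).

In types B and C, apply the last row of (4) to $f=t^{j-1}$ and use (13). This shows that $\rho_1(g_j)=0$ for $1\le j\le n$, where
$$g_j=t^{j-1}\big(p_{n+1}+(-1)^j2\kappa p_n\big)\quad\text{(B)},\qquad g_j=t^{j-1}p_{n+1}+\tfrac{1+(-1)^j}2q_nt^{j-2}p_n\quad\text{(C)}.$$
In both cases $g_j=\sum_k(-1)^kc_k^{(j)}t^{n+j-1-k}$, which is monic of degree $n+j-1$.

Consider the determinant of the family $(u_1,\dots,u_n,g_1,\dots,g_n)$ in the space of polynomials of degree less than $2n$. We compute it in two bases. Each consists of monic polynomials of degrees $0,\dots,2n-1$, so the two answers agree.

The first basis is $p_1,\dots,p_n,g_1,\dots,g_n$. By (13), $\rho_1(p_a)$ is the $a$th unit vector, while $\rho_1(g_j)=0$. The determinant is therefore $\det(\rho(u_i)_{1j})$.

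The second is the Newton basis $\nu_0,\dots,\nu_{2n-1}$, where the roots of $\nu_r$ are the first $r$ terms of
$$-y_n,\ y_n,\ -y_{n-1},\ y_{n-1},\ \dots$$
Here $u_{n+1-i}=\nu_{2i-1}$. So the determinant is, up to sign, that of the coefficients of $\nu_{2i-2}$ in $g_j$. The coefficient of $\nu_r$ in $t^k$ is $h_{k-r}$ evaluated at the first $r+1$ terms of this list. Hence the coefficient of $\nu_{2i-2}$ in $g_j$ is
$$(-1)^{n+1+j}\sum_kc_k^{(j)}h_{n+1+j-2i-k}(\mathbf y_i).$$

Taking even parts proves (c) up to a constant sign. To find the sign, set $q=0$ and $y=0$. By (15), $R$ becomes $\gamma$ times the Schur polynomial $s_{(n,n-1,\dots,1)}(x)$. The claimed formula becomes $\gamma\det(e_{n+1+j-2i}(x))$. These agree by the dual Jacobi–Trudi identity, so the sign is $+$. ∎
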